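\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ccrit}{c_{\mathrm{crit}}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\cut}{\mathrm{cut}}

\title{Finding the Lowest Pass: Critical Energy\\ \& Computational Complexity in Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct methods certify the transient stability of a power network by comparing the energy of a post-fault state with a critical energy, namely the energy of the closest unstable equilibrium point. Algorithms for this quantity have been sought since the 1960s. In this work, we determine its computational complexity. We show that computing the critical energy of a stable operating point is PSPACE-complete for lossless networks without power injections, and that it is PSPACE-hard even to approximate it within a factor exponential in the number $n$ of buses. We then study the flat operating point, at which all angles agree, and find its approximation threshold. A minimum cut gives the critical energy within a factor $2(n-1)$, whereas a factor $n^{1-\alpha}$ is NP-hard to achieve for every $\alpha>0$, even with polynomially bounded integer line weights. Under standard complexity assumptions, the same limits apply to every family of efficiently checkable lower bounds. All results hold for any choice of inertia and positive damping, and hence also for networks of identical Kuramoto oscillators.
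\end{abstract}

\section{Introduction}

After a fault has been cleared, the generators of a power network must return to a synchronous operating point. \emph{Direct methods} certify this return without simulating the post-fault dynamics \cite{Mag,EN}. They rely on an energy function that decreases along trajectories, and on a \emph{critical energy} below which a trajectory cannot leave the potential well of the operating point.

\textit{The Closest Unstable Equilibrium:}
The largest valid threshold is the energy of the \emph{closest unstable equilibrium point} (UEP), that is, the equilibrium of least energy on the boundary of the region of attraction \cite{CHW,CT}. The numerical methods developed to locate it include those of \cite{CT,LT,LC}. Closed-form barriers are available for trees and for certain rings \cite{XDL}. For general networks, no method is known to be both correct and efficient. Much recent work therefore avoids the closest UEP and computes conservative certificates by convex optimization \cite{AMP,VT,Che}. The search for the relevant boundary energy is still described as the classical challenge of the subject \cite{Che}. This raises two questions. How hard is it to compute the critical energy? And how conservative must an efficiently computable bound be?

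\textit{Related Complexity Results:}
The search for the closest UEP is commonly regarded as intractable because the number of equilibria grows quickly, but we know of no proof of its hardness. The nearest result is due to Taylor \cite{Tay}, who showed that it is NP-hard to decide whether a weighted Kuramoto network has a nonzero stable equilibrium. That question concerns the whole torus and does not determine the depth of a given well. Outside power systems, following a prescribed path is a known source of PSPACE-hardness, for instance in motion planning \cite{Reif} and in homotopy methods \cite{GPS}. We use this general idea. The difficulty in our setting is that the path must be a valley of a network energy, and that this valley must not contain a single unintended equilibrium.

\textit{Contributions and Contents:}
In Section~\ref{sec:model}, we introduce the model, describe the critical energy through level sets, and show that it can be compared with a given threshold in polynomial space.

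In Section~\ref{sec:general}, we prove that this problem is PSPACE-complete, and that it remains PSPACE-hard to approximate within a factor $2^{\Omega(n)}$. We encode a reversible computation as an algebraic curve, turn the curve into a gently rising valley of a quartic polynomial, and realize this polynomial by a network. The hardness comes from deciding which equilibria are connected to the operating point at low energy.

In Section~\ref{sec:flat}, we turn to the flat operating point. We give a $2(n-1)$-approximation and prove that the exponent of $n$ cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.

In Section~\ref{sec:cert}, we deduce limits on stability certificates. Section~\ref{sec:concl} states what remains open.

\subsection*{Preliminaries and Notation}

\emph{Norms:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the largest modulus of an entry, and $\|\cdot\|$ for the operator norm. The $C^2$ norm of a function $E$ on a set is the supremum of $|E|+|\nabla E|+\|\nabla^2E\|$ over that set.

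\emph{Complexity:} Rational numbers are written in binary, and all reductions run in polynomial time. To \emph{approximate} a quantity $c>0$ \emph{within a factor} $\varrho$ is to output a number in $[c/\varrho,c]$. We use the following three known facts.

\emph{(F1)} It can be decided in polynomial space whether two rational points lie in the same connected component of a semialgebraic set given by a quantifier-free formula with rational coefficients and bounded degree \cite{Can}.

\emph{(F2)} A \emph{gate} flips one target bit if each of its control bits equals $1$. It has at most two control bits, all different from the target. If a permutation of $\{0,1\}^\ell$ and its inverse have Boolean circuits of polynomial size, then one can construct a polynomial-size sequence of gates that computes the permutation in place, using extra bits that start and end at $0$ \cite{Ben,Tof}.

\emph{(F3)} It is NP-hard to decide whether a simple graph has a cut with at least $k$ edges \cite{GJS}.

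\section{Power Networks and their Critical Energy}
\label{sec:model}

\subsection{Network Model and Energy Function}

A network is a connected graph with $n\ge2$ buses, whose lines $\{i,j\}$ carry weights $a_{ij}>0$. Parallel lines are merged by adding their weights. We consider the lossless structure-preserving model \cite{BH}
\begin{equation}\label{eq:swing}
M_i\ddot\theta_i+D_i\dot\theta_i=P_i-\sum\nolimits_j a_{ij}\sin(\theta_i-\theta_j),
\end{equation}
with inertias $M_i\ge0$ and damping coefficients $D_i>0$. For $M_i=0$ this is the Kuramoto model. Throughout, we set the injections $P_i$ to zero. Our hardness results then apply to every method that handles general injections.

Angles are taken modulo $2\pi$ and modulo a common rotation, so they range over a torus of dimension $n-1$. The potential energy is
\begin{equation}\label{eq:U}
U(\theta)=\sum\nolimits_{\{i,j\}}a_{ij}\bigl(1-\cos(\theta_i-\theta_j)\bigr).
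\end{equation}
The total energy $U+\frac12\sum_iM_i\dot\theta_i^2$ has derivative $-\sum_iD_i\dot\theta_i^2$ along solutions. The equilibria of \eqref{eq:swing} are the critical points of $U$, at rest. By LaSalle's principle, every solution has a nonempty limit set consisting of equilibria.

An \emph{operating point} is a critical point $\theta^*$ at which the Hessian of $U$ is positive definite modulo rotation. It is asymptotically stable, and its region of attraction $\mathcal A$ is open.

\begin{definition}\textbf{(Critical Energy).}
The \emph{critical energy} $\ccrit$ of an operating point $\theta^*$ is the minimum of $U(\theta)-U(\theta^*)$ over all equilibria on the boundary $\partial\mathcal A$. A minimizer is a \emph{closest UEP}.
\end{definition}

\subsection{Level Sets and the Decision Problem}

For $c\ge0$, let $\Omega_c$ be the connected component of $\{U-U(\theta^*)\le c\}$ that contains $\theta^*$. The following description of $\ccrit$ is classical when all equilibria are hyperbolic \cite{CT}. We give a proof that does not need this assumption.

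\begin{lemma}\textbf{(Level-Set Characterization).}\label{lem:level}
For $c\ge0$, the following statements are equivalent:
\begin{enumerate}
\item \textbf{\em Low UEP:} some equilibrium on $\partial\mathcal A$ satisfies $U(\theta)-U(\theta^*)\le c$;
\item \textbf{\em Second critical point:} $\Omega_c$ contains a critical point of $U$ other than $\theta^*$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\textbf{(ii)$\implies$(i):} The states at rest with angles in $\Omega_c$ form a connected set that meets both $\mathcal A$ and its complement. Hence one of them lies on $\partial\mathcal A$. This boundary is closed and invariant, and the total energy does not increase. Any limit point of the solution through that state is an equilibrium as in (i).

\textbf{(i)$\implies$(ii):} Let $\theta$ be as in (i). Since $\mathcal A$ is open, $\theta\ne\theta^*$. Fix $\epsilon>0$. States of $\mathcal A$ close to $\theta$ have total energy below $U(\theta^*)+c+\epsilon$, and their solutions converge to $\theta^*$. Thus $\theta\in\Omega_{c+\epsilon}$. A nested intersection of compact connected sets is connected, so $\theta\in\Omega_c$.
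\end{IEEEproof}

The equilibria on $\partial\mathcal A$ form a compact set, which is nonempty by Lemma~\ref{lem:level} with $c=\max U$. So $\ccrit$ is well defined. The lemma also shows that it does not depend on $M_i$ or $D_i$.

An instance of the problem \textsc{Critical Energy} consists of a network with rational weights, an operating point whose angles have rational sines and cosines, and a rational $c\ge0$. The question is whether $\ccrit\le c$.

\begin{lemma}\textbf{(Upper Bound).}\label{lem:upper}
\textsc{Critical Energy} belongs to PSPACE.
\end{lemma}

\begin{IEEEproof}
Fix one angle and use the sines and cosines of the others as coordinates. Then the torus $\mathbb T$ is an algebraic set, and $U$ and its derivatives are quadratic polynomials. Let $\Omega=\{U-U(\theta^*)\le c\}$, and let $\mathcal C$ be the set of critical points in $\Omega\setminus\{\theta^*\}$. It is compact because $\theta^*$ is an isolated critical point. In the semialgebraic set
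\[
(\Omega\times\{0\})\cup(\mathcal C\times[0,1])\cup(\mathbb T\times\{1\}),
\]
the points $(\theta^*,0)$ and $(\theta^*,1)$ lie in the same component if and only if $\Omega_c$ meets $\mathcal C$. Now apply (F1) and Lemma~\ref{lem:level}.
\end{IEEEproof}

\section{General Operating Points}
\label{sec:general}

We now state our first main result.

\begin{theorem}\textbf{(Complexity of the Critical Energy).}\label{thm:pspace}
The following statements hold:
\begin{enumerate}
\item \textbf{\em Exact computation:} \textsc{Critical Energy} is PSPACE-complete;
\item \textbf{\em Approximation:} there is a constant $c_0>0$ such that approximating $\ccrit$ within a factor $2^{c_0n}$ is PSPACE-hard.
\end{enumerate}
\end{theorem}

The proof passes from a circuit to a curve, from the curve to a polynomial, and from the polynomial to a network.

\subsection{Reversible Circuits}

A \emph{circuit} is a sequence of $K$ gates acting on $m$ bits. Start with all bits equal to $0$ and apply the sequence over and over. The circuit \emph{accepts} if bit $1$ ever takes the value $1$, and it \emph{rejects} otherwise. The next lemma is standard. Its proof is the Euler tour argument of \cite{LMT}.

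\begin{lemma}\textbf{(Circuit Acceptance).}\label{lem:orbit}
It is PSPACE-hard to decide whether a circuit accepts.
\end{lemma}

\begin{IEEEproof}
Fix an input of a deterministic polynomial-space machine that always halts, after at least one step. Join each configuration to its successor. In the resulting graph of bounded degree, the component of the initial configuration is a tree with exactly one halting configuration.

Order the neighbors of each configuration cyclically. Map a directed edge $(a,b)$ to $(b,b')$, where $b'$ follows $a$ among the neighbors of $b$. This map is a permutation, and both it and its inverse can be computed in polynomial time. On a tree it runs through all directed edges in a single cycle.

Implement this permutation by (F2), leaving bit $1$ unused. Append gates that flip bit $1$ twice if the current edge ends in an accepting configuration. Finally, conjugate by gates without controls, so that the zero string encodes an edge of the tree.
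\end{IEEEproof}

Gates are invertible, so the run of a circuit is periodic and extends to negative times. An accepting circuit sets bit $1$ within $2^m$ passes. A rejecting circuit never sets it in either direction of time.

For the rest of this section, fix a circuit and a power of two $T\ge4$. We call a number \emph{moderate} if it is at most $2^{p(m,K,\log T)}$ for a polynomial $p$ that does not depend on the instance. The symbol $\Lambda$ denotes a moderate power of two, which may increase from one occurrence to the next. All such bounds can be computed in polynomial time.

\subsection{From a Circuit to a Curve}

We represent a bit by a square root of $1$. Moving the radicand once around the origin then flips the bit.

\begin{lemma}\textbf{(A Curve that Computes).}\label{lem:curve}
In time polynomial in $m$, $K$ and $\log T$, one can construct a moderate $\Lambda_0\ge1$ and a map $R:\R^d\times\R\to\R^d$ with $d\le\mathrm{poly}(m,K)+O(\log T)$, such that the following hold:
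\begin{enumerate}
\item \textbf{\em Form:} each component of $R(v,t)$ is either a linear form in $(v,t)$ with moderate rational coefficients, or equals $v_j-x^2$ for a variable $x$ other than $v_j$;
\item \textbf{\em Regularity:} there is a smooth curve $v(t)$, $|t|\le T$, with $v(0)=0$ and $R(v(t),t)=0$, along which $|v|$, $|v'|$ and $\|(\partial_vR)^{-1}\|$ are at most $\Lambda_0$;
\item \textbf{\em Output:} if the circuit rejects, then $|v_1(t)|\le1/20$ for all $t$. If it accepts, then $v_1(t^*)\le-2+1/20$ for some $t^*\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: An ideal path.} Let $\phi=2^{m+3}t$. Gate $g$ is \emph{active} when $\phi$ lies in $[2\pi(g-1)/K,\,2\pi g/K]$ modulo $2\pi$. Put $\omega_g(\phi)=e^{\im K\phi}-1$ while $g$ is active, and $\omega_g(\phi)=0$ otherwise. This function is $2\pi$-periodic and $K$-Lipschitz.

Define a continuous path $\gamma(\phi)\in\mathbb C^m$ as follows. At the times between two gates, $\gamma_i=1$ if bit $i$ is $0$, and $\gamma_i=-1$ if bit $i$ is $1$. While a gate is active and all its controls are $1$, its target coordinate makes a uniform half turn on the unit circle. All other coordinates stay fixed. For $z\in\mathbb C^m$, let
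\begin{align*}
b_g(z)&=\prod\nolimits_{a\text{ control of }g}(1-\operatorname{Re}z_a)/2,\\
H_i(z,\phi)&=z_i^2-1-\sum\nolimits_{g\text{ with target }i}b_g(z)\,\omega_g(\phi).
\end{align*}
Then $H(\gamma(\phi),\phi)=0$.

Let $\mathcal B_\phi=\{z:\|z-\gamma(\phi)\|_\infty\le1/20\}$. On $\mathcal B_\phi$, every $b_g$ is $1.03$-Lipschitz with respect to $\|\cdot\|_\infty$. Take $z,z'\in\mathcal B_\phi$, and write $\Delta$ for the difference of the values at these two points. We have $|z_i+z_i'|\ge1.9$, and at most one $\omega_g(\phi)$ is nonzero. If $i$ is not the target of that gate, then $1.9|\Delta z_i|\le|\Delta H_i|$. This covers its controls. For its target we use $|\omega_g|\le2$ and obtain
\[
1.9|\Delta z_i|\le\bigl(1+2\cdot1.03/1.9\bigr)\|\Delta H\|_\infty .
\]
Consequently,
\begin{equation}\label{eq:Hinj}
\|\Delta H\|_\infty\ge0.9\,\|\Delta z\|_\infty .
\end{equation}

\emph{Step 2: Polynomial approximation.} We construct polynomials $\tilde\omega_g(t)$ with $\tilde\omega_g(0)=0$ and
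\begin{equation}\label{eq:approx}
\sum\nolimits_g|\tilde\omega_g(t)-\omega_g(2^{m+3}t)|\le\frac1{100m},\quad|t|\le T.
\end{equation}
The Fej\'er mean of $\omega_g$ of order $L$ has error $O(K\log L/L)$. Take $L=\mathrm{poly}(m,K)$ and round the coefficients to rationals. Next, replace $e^{\pm\im\phi}$ by $(1\pm\im\phi/2^k)^{2^k}$. This introduces an error $O(\phi^22^{-k})$ in $e^{\pm\im\phi}$, so some $k=O(m+\log K+\log T)$ suffices. Finally, subtract the value at $t=0$. Since $\omega_g(0)=0$, this at most doubles the error.

Let $G(z,t)$ be $H$ with $\tilde\omega_g$ in place of $\omega_g$. By \eqref{eq:Hinj} and \eqref{eq:approx},
\[
\|\Delta G\|_\infty\ge0.8\|\Delta z\|_\infty\ \text{ on }\mathcal B_\phi,\qquad|G(\gamma(\phi),t)|\le0.01 .
\]
Thus $G(\cdot,t)$ is injective on $\mathcal B_\phi$, its real Jacobian has an inverse of norm at most $1.25$ with respect to $\|\cdot\|_\infty$, and $|G|\ge0.03$ on $\partial\mathcal B_\phi$. The minimum of $|G|^2$ over $\mathcal B_\phi$ is therefore attained in the interior, and it is a zero $\zeta(t)$ of $G$. This zero is unique, and it is smooth in $t$ by the implicit function theorem. Moreover, $\zeta(0)=(1,\dots,1)$.

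\emph{Step 3: Quadratic equations.} Using $k$ repeated squarings, we can evaluate the real and imaginary parts of $G$ with $\mathrm{poly}(m,K)+O(\log T)$ arithmetic operations. The inputs are $t$ and the $2m$ real coordinates of $z-(1,\dots,1)$. All intermediate values at $(\zeta(t),t)$ are moderate. Their values at $t=0$ are rationals of polynomial length, because the repeated squarings then act on the number $1$.

Subtract from each intermediate quantity its value at $t=0$, and use $4xy=(x+y)^2-(x-y)^2$. Each operation then becomes a linear form in earlier quantities or the square of an earlier quantity. Let $v$ consist of the $2m$ inputs, beginning with $v_1=\operatorname{Re}z_1-1$, followed by the intermediate quantities. Let $R$ consist of the defining equations of the intermediate quantities, followed by the $2m$ outputs. This gives (i), and $\zeta(t)$ gives the curve $v(t)$.

The Jacobian of the defining equations with respect to the intermediate quantities is unit triangular with moderate entries. Its inverse is therefore moderate. Its Schur complement in $\partial_vR$ is $\partial_zG$. So $(\partial_vR)^{-1}$ is moderate, and so is $v'=-(\partial_vR)^{-1}\partial_tR$. This proves (ii). Statement (iii) follows from $\zeta(t)\in\mathcal B_\phi$, because $2^m$ passes take place in $0\le t\le1$.
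\end{IEEEproof}

\subsection{From the Curve to a Quartic Valley}

Set $\rho=1/(20d\Lambda_0)$ and $\varepsilon=(\rho/(2\Lambda_0T))^2$. For $X=(v,t,y)\in\R^{d+2}$, define
\begin{equation}\label{eq:F}
F(X)=|R(v,t)|^2+\varepsilon\bigl(t^2+y^2+y^4+4v_1y^2\bigr)
\end{equation}
and
\[
\mathcal D=\{X:|t|\le T,\ |y|\le T,\ |v-v(t)|\le\rho\}.
\]
The first term of $F$ confines $X$ to the curve. The term $\varepsilon t^2$ makes the valley rise away from the origin. The variable $y$ opens a descent when bit $1$ is set.

\begin{lemma}\textbf{(Shape of the Valley).}\label{lem:valley}
We have $F(0)=0$, $\nabla F(0)=0$ and $\nabla^2F(0)\succeq I/\Lambda$. Moreover:
\begin{enumerate}
\item \textbf{\em Acceptance:} if the circuit accepts, then some path in $\mathcal D$ along which $F\le\varepsilon$ joins $0$ to a point with $F\le-4\varepsilon$;
\item \textbf{\em Rejection:} if the circuit rejects, then $F\ge0$ on $\mathcal D$, $F\ge\varepsilon T^2/2$ on $\partial\mathcal D$, and $|\nabla F(X)|\ge|X|/\Lambda$ on $\mathcal D$.
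\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The quadratic part of $F$ at $0$ is $|DR(0)(v,t)|^2+\varepsilon(t^2+y^2)$. The bound on the Hessian follows from Lemma~\ref{lem:curve}(ii).

For (i), follow $(v(t),t,0)$ from $t=0$ to $t^*$. There $F=\varepsilon t^2\le\varepsilon$. Then increase $y$ from $0$ to $1$. On this segment $F\le\varepsilon(1+y^4-6.8y^2)$.

For (ii), note that $\partial_vR$ is $2\sqrt d$-Lipschitz in $v$. By the choice of $\rho$, on $\mathcal D$ we have
\begin{equation}\label{eq:tube}
\|(\partial_vR)^{-1}\|\le2\Lambda_0,\qquad|v-v(t)|\le2\Lambda_0|R| .
\end{equation}
Also $|v_1|\le1/10$, so $1+4v_1\ge1/2$ and
\[
F\ge|R|^2+\varepsilon(t^2+y^2/2).
\]
With \eqref{eq:tube} and the choice of $\varepsilon$, this gives the two lower bounds on $F$. For the gradient, we use the three identities
\begin{align*}
\partial_yF&=\varepsilon y\bigl(2(1+4v_1)+4y^2\bigr),\\
\partial_vF&=2(\partial_vR)^{\mathsf T}R+4\varepsilon y^2e_1,\\
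\partial_tF&=2(\partial_tR)^{\mathsf T}R+2\varepsilon t .
\end{align*}
In this order, they bound $|y|$, $|R|$ and $|t|$ by $\Lambda|\nabla F|$. Finally, $|v|\le2\Lambda_0|R|+\Lambda_0|t|$.
\end{IEEEproof}

\subsection{From the Valley to a Network}

By Lemma~\ref{lem:curve}(i), the polynomial \eqref{eq:F} has the form
\begin{equation}\label{eq:class}
f(X)=\sum_{i=1}^\ell\lambda_iX_i^4+\sum_{a\ne b}c_{ab}X_aX_b^2+q(X),
\end{equation}
where $\ell=d+2$, $\lambda_i\ge0$, and $q$ is a quadratic form. We now show that every such polynomial with $\lambda_i>0$ is a scaling limit of network energies. The building block is a stiff ring in a twisted state. It turns as a rigid body and offers connection points at all multiples of $\pi/2$.

\begin{lemma}\textbf{(Network Realization).}\label{lem:real}
Let $f$ be as in \eqref{eq:class}, with rational coefficients and all $\lambda_i>0$. Let $B\ge2$ bound $\ell$ and the absolute values of the coefficients, and let $\eta\in(0,1)$ be rational. In polynomial time one can construct a network with $16\ell+8$ buses and a critical point $\theta^*$ with rational sines and cosines, such that in suitable linear coordinates $(X,Y,Z)$ centered at $\theta^*$,
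\begin{equation}\label{eq:scaling}
\frac{U-U(\theta^*)}{\eta^4}=f(X)+\sum_{i=1}^\ell\lambda_iY_i^2+Q(Z)+E .
\end{equation}
Here $Q$ is a quadratic form whose eigenvalues lie between two positive absolute constants. The error satisfies $E(0)=0$ and $\nabla E(0)=0$, and its $C^2$ norm on the ball of radius $B$ is at most $\eta B^{O(1)}$. On this ball, each angle differs from its value at $\theta^*$ by $O(\eta B)$.
\end{lemma}

\begin{IEEEproof}
\emph{Wheels.} A \emph{wheel} is a cycle of eight buses $0,\dots,7$. At $\theta^*$, bus $2j$ has angle $j\pi/2$ and bus $2j+1$ has angle $j\pi/2+\arccos(3/5)$. The lines $\{2j,2j+1\}$ have weight $15\eta^{-4}$, and the other four lines have weight $20\eta^{-4}$. Every line then carries the flow $12\eta^{-4}$ around the cycle. The stiffnesses $a_{ij}\cos(\theta^*_i-\theta^*_j)$ are $9\eta^{-4}$ and $16\eta^{-4}$.

We take a ground wheel $0$ and, for $i=1,\dots,\ell$, two wheels $i$ and $\bar i$. The displacement of bus $k$ of wheel $p$ from $\theta^*$ is written as $x_p+\eta^4Z_{p,k}$, where $Z_{p,0}=0$ and
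\[
x_0=0,\qquad x_i=\eta X_i,\qquad x_{\bar i}=-\eta X_i+\eta^2Y_i .
\]
These are linear coordinates on the angles modulo rotation. The first-order terms of a wheel's energy cancel around the cycle. The wheels therefore contribute $\eta^4Q(Z)+O(\eta^8)$ to $U-U(\theta^*)$, where $Q$ is a sum of copies of one fixed positive definite form.

\emph{Links.} A \emph{link of strength $J$} between wheels $p$ and $p'$ is a line of weight $|J|$. It joins bus $0$ of $p$ to bus $0$ of $p'$ if $J>0$, and to bus $4$ of $p'$ if $J<0$. It carries no flow at $\theta^*$, and it contributes
\[
J\bigl(1-\cos(x_p-x_{p'}+O(\eta^4))\bigr).
\]

\emph{Quartic terms.} Link each of the wheels $i$ and $\bar i$ to the ground with strength $4\lambda_i$, and link them to each other with strength $-2\lambda_i$. The network is now connected. Up to $O(\eta^5)$, the terms of second order are
\[
\lambda_i\bigl(2x_i^2+2x_{\bar i}^2-(x_i-x_{\bar i})^2\bigr)=\lambda_i(x_i+x_{\bar i})^2=\eta^4\lambda_iY_i^2,
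\]
and the terms of fourth order are
\[
-\tfrac1{24}(4+4-2\cdot16)\,\lambda_i\eta^4X_i^4=\eta^4\lambda_iX_i^4 .
\]

\emph{Quadratic terms.} With $X_0=0$, write $q(X)=\frac12\sum_{0\le i<j\le\ell}J_{ij}(X_i-X_j)^2$. Links of strength $\eta^2J_{ij}$ contribute $\eta^4q(X)+O(\eta^5)$.

\emph{Cubic terms.} Consider a cycle of four lines of weight $w$ through bus $0$ of the ground wheel, bus $2$ of wheel $p$, bus $4$ of wheel $b$, and bus $6$ of wheel $p'$. At $\theta^*$ each of these lines spans the angle $\pi/2$, so their flows form a circulation. If the four angle differences change by $\Delta_1,\dots,\Delta_4$, then $\sum\Delta_j=0$, and the energy changes by
\[
w\sum\nolimits_j\sin\Delta_j=\tfrac w2(\Delta_1+\Delta_2)(\Delta_2+\Delta_3)(\Delta_1+\Delta_3)
\]
plus terms of order five and higher. Up to $O(w\eta^4)$, this equals
\[
\tfrac w2\,x_b\,(x_{p'}-x_p)(x_p+x_{p'}-x_b).
\]
Take $w=\eta|c_{ab}|$. Choose $(p,p')=(a,\bar a)$ if $c_{ab}>0$, and $(p,p')=(\bar a,a)$ if $c_{ab}<0$. The contribution is then $\eta^4c_{ab}X_aX_b^2+O(\eta^5)$.

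All flows at $\theta^*$ are circulations, so $\theta^*$ is a critical point. Summing the contributions gives \eqref{eq:scaling}. The error consists of $O(\ell^2)$ terms. Each is either a polynomial of bounded degree that carries a positive power of $\eta$, or a Taylor remainder of a sine or cosine. By Taylor's theorem, each of them and its first two derivatives are bounded by $\eta B^{O(1)}$ on the ball.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:pspace}]
Membership in PSPACE is Lemma~\ref{lem:upper}. For hardness, take a circuit and form $F$ as in \eqref{eq:F}. We perturb $F$ twice. Each perturbation vanishes at $0$ together with its gradient. If its $C^2$ norm on a ball is at most $1/(2\Lambda)$, then its gradient there is bounded by $1/(2\Lambda)$ times the distance from $0$. It therefore preserves the bounds on the gradient and the Hessian in Lemma~\ref{lem:valley}, up to a factor $2$.

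First, let $f=F+\delta\sum_iX_i^4$, so that all $\lambda_i\ge\delta>0$. We choose $\delta$, with $1/\delta$ moderate, so small that the preceding observation applies and $|f-F|\le\varepsilon/4$ on $\mathcal D$. Let
\[
\widehat{\mathcal D}=\mathcal D\times\Bigl\{(Y,Z):\sum\nolimits_i\lambda_iY_i^2+Q(Z)\le\varepsilon T^2\Bigr\}.
\]
This set lies in a ball of moderate radius. The function $f+\sum_i\lambda_iY_i^2+Q$ satisfies the same bounds on the gradient and the Hessian, now on $\widehat{\mathcal D}$ and with a larger $\Lambda$.

Second, apply Lemma~\ref{lem:real}. We choose $\eta$, with $1/\eta$ moderate, so small that the observation applies to $E$, that $|E|\le\varepsilon/4$, and that the ball embeds in the torus. Then $\theta^*$ is an operating point. The network is constructed in time polynomial in $m$, $K$ and $\log T$.

Suppose that the circuit accepts. Consider the path of Lemma~\ref{lem:valley}(i), with $Y=0$ and $Z=0$. It lies in $\Omega_c$ for $c=2\varepsilon\eta^4$, and it ends at a point with $U<U(\theta^*)$. A minimizer of $U$ over $\Omega_c$ is thus a local minimum of $U$ different from $\theta^*$. By Lemma~\ref{lem:level},
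\begin{equation}\label{eq:yes}
\ccrit\le2\varepsilon\eta^4 .
\end{equation}

Suppose that the circuit rejects. Then $\theta^*$ is the only critical point in $\widehat{\mathcal D}$, and $U-U(\theta^*)\ge\varepsilon\eta^4T^2/4$ on $\partial\widehat{\mathcal D}$. For every smaller level $c$, the set $\Omega_c$ lies inside $\widehat{\mathcal D}$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:no}
\ccrit\ge\varepsilon\eta^4T^2/4 .
\end{equation}

The bounds \eqref{eq:yes} and \eqref{eq:no} differ by the factor $T^2/8>1$. With Lemma~\ref{lem:orbit}, this proves (i). The number of buses is at most $p(m,K)+O(\log T)$ for a fixed polynomial $p$. Choosing $\log_2T=p(m,K)+2$ gives $n=O(\log T)$, so $T^2/8>2^{c_0n}$ for an absolute constant $c_0>0$. This proves (ii).
\end{IEEEproof}

\begin{remark}\textbf{(Scope of the Construction).}
The operating point in this proof is linearly stable, but some of its lines span the angles $\pi/2$ and $\pi$, and the weights vary over an exponential range. The next section shows that the problem stays hard without either feature.
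\end{remark}

\section{The Flat Operating Point}
\label{sec:flat}

We now take $\theta^*=0$. This is the global minimum of $U$, and no line carries any flow. Let $\wmin$ be the least total weight of a cut of the network, which can be computed in polynomial time.

\begin{theorem}\textbf{(Approximation Threshold at the Flat Point).}\label{thm:flat}
For $\theta^*=0$, the following statements hold:
\begin{enumerate}
\item \textbf{\em Cut bounds:} $\wmin/(n-1)\le\ccrit\le2\wmin$;
\item \textbf{\em Optimal exponent:} for each fixed $\alpha\in(0,1)$, it is NP-hard to approximate $\ccrit$ within a factor $n^{1-\alpha}$, even if all weights are integers of size at most $n^3$.
\end{enumerate}
\end{theorem}

\subsection{The Cut Bounds}

\begin{IEEEproof}[Proof of Theorem \ref{thm:flat}(i)]
Rotate one side of a minimum cut continuously by $\pi$. The energy stays at most $2\wmin$, and the end point is a critical point. Lemma~\ref{lem:level} gives the upper bound.

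For the lower bound, consider the real angle vectors with $|\theta_i-\theta_j|\le\pi/2$ on every line. Modulo rotation, they form a convex cell that embeds in the torus. The function $U$ is strictly convex in its interior, so $0$ is the only critical point there.

At a boundary point of the cell, some line spans exactly $\pi/2$. The angles of the other buses divide the interval between its two end points into at most $n-1$ gaps $g_k$, with $\sum_kg_k=\pi/2$. Each gap defines a cut of weight at least $\wmin$. Since $1-\cos x\ge4x^2/\pi^2$ for $|x|\le\pi/2$,
\[
U\ge\frac4{\pi^2}\sum_{\{i,j\}}a_{ij}(\theta_i-\theta_j)^2\ge\frac{4\wmin}{\pi^2}\sum_kg_k^2\ge\frac{\wmin}{n-1}.
\]
Hence $\Omega_c$ lies inside the cell for $c<\wmin/(n-1)$, and Lemma~\ref{lem:level} gives the lower bound.
\end{IEEEproof}

\subsection{Hardness of Approximation}

A long path of strong lines behaves like a linear spring, and it takes a large energy to break it. We place such a spring in parallel with a single line and tune the pair to the verge of having a second equilibrium. Weak bistable elements then decide whether this equilibrium appears.

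We first fix some constants. On $s>0$, the function $-\sin s/s$ has a unique global maximum
\[
\kappa_0\in(0.21,0.22),\quad\text{attained at }s_0\in(4.49,4.50),
\]
and this maximum is nondegenerate. In particular, $x\sin x\ge-\kappa_0x^2$ for all real $x$. Put $\sigma_0=s_0/2$. Then $\sin\sigma_0>0$ and $-3\cos\sigma_0\in(\pi/2,\pi)$. It follows that the equation
\begin{equation}\label{eq:well}
2u+6\cos\sigma_0\sin u=0
\end{equation}
has exactly three roots $0$ and $\pm u_0$, that they are simple, and that $u_0\in(\pi/2,\pi)$. The constants
\[
\nu=2+6\cos\sigma_0\cos u_0,\qquad\beta=-2\sin u_0\sin(2u_0)/\nu
\]
are positive.

\begin{IEEEproof}[Proof of Theorem \ref{thm:flat}(ii)]
Take an instance of (F3), with a graph on $h$ vertices and $1\le k\le h^2$. Adding isolated vertices, we may assume that $h$ exceeds any fixed constant. All constants implied by $O(\cdot)$ in this proof are absolute. Put
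\begin{gather*}
J=h^{-4},\qquad\mu=J^4,\qquad N=h^{\lceil18/\alpha\rceil},\\
C(j)=h\sigma_0+3\sin\sigma_0\,(h\cos u_0-\beta Jj).
\end{gather*}
Note that $1/N\le\mu$. Compute an integer multiple $\kappa$ of $\mu^2$ with
\begin{equation}\label{eq:kappa}
\kappa=\kappa_0-\mu\,C(k-\tfrac12)/s_0+O(\mu^2).
\end{equation}

A \emph{spring of stiffness $b$} is a path of $N$ lines, each of weight $Nb$. The network has a ground bus, a terminal bus, and one center bus for each vertex of the graph. They are joined as follows:
\begin{itemize}
\item ground and terminal, by a spring of stiffness $\kappa$ and by a line of weight $1$;
\item each center and each of ground and terminal, by a spring of stiffness $\mu$ and by a line of weight $3\mu$;
\item the centers of adjacent vertices $i\sim j$, by a line of weight $\mu J$.
\end{itemize}
We show that $\ccrit\le5$ if the graph has a cut with at least $k$ edges, and that $\ccrit>\mu N/2$ otherwise.

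\emph{Step 1: The equilibrium equations.} Let $c=\mu N/2$. Every line of a spring has weight at least $\mu N$, so on $\Omega_c$ it spans an angle in $[-\pi/3,\pi/3]$. These angles vary continuously on $\Omega_c$. Their sum around any cycle of springs is a multiple of $2\pi$, and hence equals its value $0$ at the flat point. Summing along springs therefore defines real angles $s$ for the terminal and $x_i$ for the centers, measured from the ground.

At a critical point, all lines of a spring carry the same flow, and so they span the same angle. A spring of stiffness $b$ and total angle $x$ thus carries the flow $b\psi(x)$, where $\psi(x)=N\sin(x/N)$. Its energy is $bN^2(1-\cos(x/N))\le c$, which gives
\begin{equation}\label{eq:psi}
\psi(x)=x\,(1+O(1/N)).
\end{equation}
With $g(x)=\psi(x)+3\sin x$, the remaining equations are
\begin{gather}
g(x_i)-g(s-x_i)+J\sum\nolimits_{j\sim i}\sin(x_i-x_j)=0,\label{eq:x}\\
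\Phi:=\kappa\psi(s)+\sin s+\mu\sum\nolimits_ig(s-x_i)=0.\label{eq:s}
\end{gather}
Conversely, a solution of \eqref{eq:x}--\eqref{eq:s} gives a critical point if the angle of each spring is spread evenly over its lines.

\emph{Step 2: Location of nonzero critical points in $\Omega_c$.} Multiply \eqref{eq:s} by $s$ and \eqref{eq:x} by $\mu x_i$, and add:
\begin{align*}
0={}&\kappa s\psi(s)+s\sin s+\mu J\sum\nolimits_{i\sim j}(x_i-x_j)\sin(x_i-x_j)\\
&+\mu\sum\nolimits_i\bigl[x_ig(x_i)+(s-x_i)g(s-x_i)\bigr].
\end{align*}
By \eqref{eq:psi} and $3\kappa_0<0.66$, we have $xg(x)\ge0.3x^2$ for the angles that occur. The sum over the edges is at least $-\kappa_0h\sum_ix_i^2$. Hence
\[
\kappa s\psi(s)+s\sin s\le-0.2\,\mu\sum\nolimits_ix_i^2 .
\]
If $s=0$, then all $x_i$ vanish, and the point is the flat one. Otherwise $-\sin s/s\ge\kappa_0-O(\mu h)$, so $|s|=s_0+O(J^2\sqrt h)$. By the symmetry $\theta\mapsto-\theta$, we may assume that
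\begin{equation}\label{eq:window}
|s-s_0|\le J^2h .
\end{equation}
Write $x_i=s/2+u_i$. Then \eqref{eq:psi} and \eqref{eq:x} give $u_i=O(1)$.

\emph{Step 3: The centers encode a cut.} For bounded $x$ we have $\psi(x)=x+O(\mu^2)$. For $s$ as in \eqref{eq:window} and bounded $u$, equation \eqref{eq:x} therefore reads
\begin{equation}\label{eq:u}
2u_i+6\cos\sigma_0\sin u_i+J\sum\nolimits_{j\sim i}\sin(u_i-u_j)=O(J^2h).
\end{equation}
The roots of \eqref{eq:well} are simple, so every such solution satisfies $u_i=\tau_iu_0+O(Jh)$ for some $\tau\in\{-1,0,1\}^h$.

Conversely, fix $\tau\in\{-1,1\}^h$. Near $\tau u_0$, the system \eqref{eq:x} differs from $h$ copies of \eqref{eq:well} by $O(Jh)$ in value and in derivative, measured in $\|\cdot\|_\infty$. By the contraction principle, it has a solution near $\tau u_0$ that depends continuously on $s$ throughout \eqref{eq:window}.

For $\tau\in\{-1,1\}^h$, let $\cut(\tau)$ be the number of edges $i\sim j$ with $\tau_i\ne\tau_j$. Expanding \eqref{eq:u} gives
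\[
u_i=\tau_iu_0-\frac J\nu\sum\nolimits_{j\sim i}\sin\bigl((\tau_i-\tau_j)u_0\bigr)+O(J^2h^2),
\]
and therefore
\begin{equation}\label{eq:cos}
\sum\nolimits_i\cos u_i=h\cos u_0-\beta J\,\cut(\tau)+O(J^2h^3).
\end{equation}
If instead some $\tau_i$ is zero, then $\cos u_0<0$ gives
\begin{equation}\label{eq:cos0}
\sum\nolimits_i\cos u_i\ge h\cos u_0+1-O(Jh^2).
\end{equation}

\emph{Step 4: The force on the terminal.} Summing \eqref{eq:x} over $i$ shows that $\sum_ig(x_i)=\sum_ig(s-x_i)$. We may thus replace the sum in \eqref{eq:s} by the mean of these two sums. On solutions of \eqref{eq:x}, this yields
\[
\Phi=\kappa s+\sin s+\mu\sum\nolimits_i\Bigl(\frac s2+3\sin\frac s2\cos u_i\Bigr)+O(\mu^2).
\]
Recall that $\kappa_0s+\sin s\ge0$ for $s>0$. If some $\tau_i$ is zero, then \eqref{eq:kappa} and \eqref{eq:cos0} give $\Phi>0$. For $\tau\in\{-1,1\}^h$, equations \eqref{eq:kappa}, \eqref{eq:window} and \eqref{eq:cos} give
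\begin{multline}\label{eq:Phi}
\Phi=\kappa_0s+\sin s\\+3\beta\sin\sigma_0\,\mu J\bigl(k-\tfrac12-\cut(\tau)\bigr)+O(\mu J/h).
\end{multline}

Suppose that every cut has at most $k-1$ edges. Then $\Phi>0$ in all cases, so $\Omega_c$ contains no nonzero critical point. By Lemma~\ref{lem:level}, $\ccrit>\mu N/2$.

Suppose that $\cut(\tau)\ge k$ for some $\tau$, and follow the corresponding solution of \eqref{eq:x}. At $s=s_0$, equation \eqref{eq:Phi} gives $\Phi<0$. At $s=s_0+J^2h$, the term $\kappa_0s+\sin s$ is at least a constant multiple of $\mu h^2$, and the other terms are $O(\mu Jh^2)$. So $\Phi>0$ there, and $\Phi$ vanishes in between. This gives a nonzero critical point. Along the straight segment that joins it to $0$,
\[
U\le\kappa s^2/2+2+O(\mu h^2)\le5 .
\]
By Lemma~\ref{lem:level}, $\ccrit\le5$.

\emph{Step 5: The gap.} The number of buses satisfies $N\le n\le3hN$. Hence
\[
n^{1-\alpha}\le3hN\cdot h^{-18}=3\mu N/h\le\mu N/10,
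\]
and an approximation within the factor $n^{1-\alpha}$ distinguishes the two cases. Multiplying all weights by $\mu^{-2}$ turns them into integers of size at most $N^3\le n^3$ and does not change the ratio.
\end{IEEEproof}

\begin{remark}\textbf{(Convex Energy Barriers).}
The certificate of \cite{Che} minimizes $U$ over the boundary of the cell used in the proof of part (i), by solving one convex program for each face. At the flat point, that proof shows that this bound is within a factor $2(n-1)$ of $\ccrit$. By part (ii), no polynomial-time method has a worst-case guarantee with a smaller exponent of $n$, unless $\mathrm{P}=\mathrm{NP}$.
\end{remark}

\section{Limits of Stability Certificates}
\label{sec:cert}

A lower bound on $\ccrit$ may be hard to find and yet easy to check, as with a rational sum-of-squares identity. Our reductions also limit such bounds.

\begin{definition}\textbf{(Certificate System).}
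A \emph{certificate system} is a polynomial-time verifier. It receives a network, an operating point, and a rational $c$ together with a certificate, both of polynomial length. It accepts only if $c\le\ccrit$. It has \emph{ratio} $\varrho(n)$ on a class of instances if, for each of them, it accepts some $c\ge\ccrit/\varrho(n)$ with a suitable certificate.
\end{definition}

\begin{corollary}\textbf{(Unavoidable Conservatism).}
The following statements hold:
\begin{enumerate}
\item \textbf{\em General operating points:} no certificate system has ratio $2^{c_0n}$, unless $\mathrm{NP}=\mathrm{PSPACE}$;
\item \textbf{\em Flat operating point:} for fixed $\alpha\in(0,1)$, no certificate system has ratio $n^{1-\alpha}$, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
In each of our two reductions, the gap exceeds the stated ratio. The verifier would therefore accept a value above the smaller threshold exactly for the negative instances. In case (i), this places circuit rejection in NP. That problem is PSPACE-hard, because PSPACE is closed under complement. In case (ii), it places the complement of the cut problem (F3) in NP.
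\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}

We determined the complexity of the closest UEP problem. For general stable operating points, it is PSPACE-complete, and it is PSPACE-hard to approximate within an exponential factor. At the flat operating point, the best polynomial-time approximation factor is $n^{1-o(1)}$ unless $\mathrm{P}=\mathrm{NP}$, and a minimum cut achieves the optimal exponent.

Several questions remain. At the flat point, we have shown that exact computation is NP-hard and lies in PSPACE, but we have not proved that it is PSPACE-complete. Our upper bound uses zero injections, since nonzero injections make the energy transcendental in the sines and cosines of the angles. Our hard networks are not required to be planar or of bounded degree, and such structure may allow better guarantees. Finally, our results concern the critical energy of the standard energy function. They do not exclude efficient methods that are tailored to a particular fault or that use other Lyapunov functions.

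\end{document}
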